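\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cF{\mathcal{F}}
\def\cI{\mathcal{I}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\cU{\mathcal{U}}
\def\cW{\mathcal{W}}
\def\cY{\mathcal{Y}}
\def\cZ{\mathcal{Z}}
\def\sC{\mathscr{C}}
\def\NR{[n]^{(r)}}
\def\VV{\mathbf{V}}
\def\NN{\mathbf{N}}
\def\MM{\mathbf{M}}
\def\sd{\mathbin{\triangle}}
\let\eps\varepsilon
\let\emptyset\varnothing

\begin{document}

\title[Erd\H{o}s--Ko--Rado on both sides of the threshold]{The random Erd\H{o}s--Ko--Rado theorem on both sides of the threshold}
\author{Claude}
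\date{Autonomous unpublished manuscript}

\begin{abstract}
The point at which the independence number of a random subgraph of the Kneser graph $K(n,r)$ drops to $\binom{n-1}{r-1}$ is known. We describe what happens after and before this point, for all $2\le r<n/2$. After it, an exact Hilton--Milner theorem holds with high probability at every step of the random subgraph process; this answers a question of Balogh, Krueger and Luo in full. Before it, the independence number exceeds $\binom{n-1}{r-1}$ by asymptotically the largest number of sets having no neighbour in a single star, provided that the expected number of neighbours of a set in a star tends to infinity and is at least $(2+\eps)\log(n/r)$. The constant $2$ is best possible. We also find the asymptotic value of the independence number whenever the average degree tends to infinity.
\end{abstract}

\maketitle

\section{Introduction}
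Many theorems of extremal combinatorics remain true when the ambient structure is replaced by a sparse random piece of it; see Conlon and Gowers~\cite{CG} and Schacht~\cite{Schacht} for general results of this kind. Such results usually locate a threshold. Here we study, for the Erd\H{o}s--Ko--Rado theorem, what the extremal problem looks like on either side of the threshold.

Let $2\le r<n/2$, write $\NR$ for the family of $r$-subsets of $[n]=\{1,\dots,n\}$, and put
\[\VV=\binom nr,\qquad \NN=\binom{n-1}{r-1},\qquad \MM=\binom{n-r-1}{r-1}.\]
The \emph{star} $\cS_x$ consists of the $\NN$ members of $\NR$ containing $x$, and any other $r$-set is disjoint from exactly $\MM$ of them. A family is \emph{nontrivial} if it lies in no star. Erd\H{o}s, Ko and Rado~\cite{EKR} proved that an intersecting subfamily of $\NR$ has at most $\NN$ members, and Hilton and Milner~\cite{HM} proved that a nontrivial one has at most $\NN+1-\MM$. The latter bound is attained by the \emph{Hilton--Milner families}, each formed by a set $A\notin\cS_x$ and the members of $\cS_x$ meeting $A$.

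Intersecting families are the independent sets of the \emph{Kneser graph} $K(n,r)$, whose edges join the disjoint pairs in $\NR$. Let $K_p(n,r)$ be obtained by keeping each edge independently with probability $p$. Bollob\'as, Narayanan and Raigorodskii~\cite{BNR} asked when $\alpha(K_p(n,r))=\NN$, and found the sharp threshold for $r=o(n^{1/3})$. Balogh, Bollob\'as and Narayanan~\cite{BBN} showed that for $r\le(1/2-\eps)n$ the threshold lies between two negative powers of $\NN$. After work of Das and Tran~\cite{DT} and Devlin and Kahn~\cite{DK}, the sharp threshold was found for all $r$ by Balogh, Krueger and Luo~\cite{BKL}: it is $3/4$ if $n=2r+1$, and $\MM^{-1}\log\bigl(n\binom{n-1}{r}\bigr)$ otherwise.

The threshold is explained by a local obstruction. Given a spanning subgraph $G$ of $K(n,r)$ and a set $A\notin\cS_x$, let $\Gamma_x(A)$ be the set of neighbours of $A$ in $\cS_x$, and let
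\[\delta_*(G)=\min\{|\Gamma_x(A)|: x\in[n],\ A\notin\cS_x\}.\]
The family $\{A\}\cup(\cS_x\setminus\Gamma_x(A))$ is independent and contains a Hilton--Milner family, so $G$ has a nontrivial independent set of size $\NN+1-\delta_*(G)$. In the \emph{random subgraph process}, where the edges of $K(n,r)$ arrive in a uniformly random order, $\delta_*$ climbs from $0$ to $\MM$ in unit steps. Balogh, Krueger and Luo asked whether this construction is optimal, with high probability, at the moment when $\delta_*$ reaches a given value $\ell\ge1$. The cases $\ell=1,2$ are hitting time versions of the Erd\H{o}s--Ko--Rado theorem. They were proved in~\cite{BKL} for $n=2r+1$, with extensions indicated to $n-2r=o(n)$ and $r=o(n)$, and were recently completed by Yang~\cite{Yang}. Yang also answered the question for $\ell\le c(\eps)n$ when $\eps n\le r\le(1/2-\eps)n$, a range in which $\MM$ is exponential in $n$.

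Our first result answers the question for all $r$, and for all $\ell$ simultaneously. In each of our theorems $r=r(n)$ is arbitrary subject to $2\le r<n/2$, and $n\to\infty$.

\begin{theorem}\label{t:above}
With high probability, for every graph $G$ of the random subgraph process of $K(n,r)$ with $\delta_*(G)\ge1$, the largest nontrivial independent set of $G$ has size exactly $\NN+1-\delta_*(G)$.
\end{theorem}

Below the threshold, let $\cY_x$ be the family of sets $A\notin\cS_x$ with $\Gamma_x(A)=\emptyset$, and put $Y=\max_x|\cY_x|$. In $K_p(n,r)$ each $|\cY_x|$ is binomial with mean
\[\mu=\binom{n-1}{r}(1-p)^{\MM},\]
so $Y=(1+o(1))\mu$ with high probability if $\mu/\log n\to\infty$. Our second result says that these sets account for essentially all of the excess of the independence number over $\NN$.

\begin{theorem}\label{t:below}
Fix $\eps>0$. If $p\MM\to\infty$ and $p\MM\ge(2+\eps)\log(n/r)$, then with high probability
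\[\alpha(K_p(n,r))=\NN+(1+o(1))Y.\]
If $(1-p)^{\MM}\le(n^2\VV)^{-1/2-\eps}$, then with high probability $\alpha(K_p(n,r))=\NN+Y$.
\end{theorem}

For example, if $pr\to\infty$ and $p\le3/4-\eps$, then with high probability
\[\alpha(K_p(2r+1,r))=\binom{2r}{r-1}+(1+o(1))\binom{2r}{r}(1-p)^r,\]
and the exact formula holds in $K_p(2r+1,r)$ for every fixed $p>1/2$. Our last result shows what takes over when $p$ is too small for Theorem~\ref{t:below}.

\begin{theorem}\label{t:first}
If the expected degree $d=p\binom{n-r}{r}$ tends to infinity, then with high probability
\[\alpha(K_p(n,r))=(1+o(1))\max\Bigl\{\NN,\ \frac{2\VV\log d}{d}\Bigr\}.\]
\end{theorem}

Thus for $r=o(n)$ the property $\alpha(K_p(n,r))=(1+o(1))\NN$ has a sharp threshold at $2\MM^{-1}\log(n/r)$. Its order of magnitude was found by Pyaderkin~\cite{Pya} for fixed $r$, and by Pokhachevskiy and Raigorodskii~\cite{PR} for $n\ge32r^3$. It also follows that the constant $2$ in Theorem~\ref{t:below} cannot be lowered: if $r=o(n)$ and $p\MM=c\log(n/r)$ with $1<c<2$, then $Y=o(\NN)$, whereas the independence number is $(2/c+o(1))\NN$.

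The main difficulty is that in Theorem~\ref{t:below} the degrees may grow arbitrarily slowly, while for $r$ close to $n/2$ the Kneser graph is nearly bipartite and expands poorly. We approximate an independent set by a member of a short list, and show that local corrections then produce an independent set which is no smaller and has far fewer disjoint pairs. This step can be iterated. After collecting our tools in Section~\ref{s:prelim}, we count disjoint pairs in Section~\ref{s:disj} and develop the correction step in Section~\ref{s:cont}. Section~\ref{s:near} describes the large independent sets, Section~\ref{s:proof} proves the three theorems, and Section~\ref{s:conc} lists some open problems.

\section{Preliminaries}\label{s:prelim}
Write $K=K(n,r)$ and $s=(n-r)/r$, so that $K$ is $s\MM$-regular, $\VV=(s+1)\NN$ and $s-1\ge1/r$. We write $e(\cF)$ and $e(\cA,\cB)$ for the numbers of edges of $K$ inside $\cF$ and between $\cA$ and $\cB$, and we put $\gamma(\cF)=\min_x|\cF\setminus\cS_x|$. Let $H_x$ be the bipartite graph formed by the edges of $K$ that meet $\cS_x$. Its degrees are $s\MM$ in $\cS_x$ and $\MM$ outside.

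We may pass to subsequences freely, so we always assume that $s$ has a limit in $[1,\infty]$ and that $n$ is large. Inessential roundings are ignored. We have $\MM\ge n-r-1\ge r$ and $s^{r-1}\le\MM\le(1-r/n)^{r-1}\NN$; in particular, $\MM\le e^{-\Omega(n)}\NN$ if $s$ is bounded. If $n\ge2r+2$ then $\MM\ge\binom{r+1}{2}$, while if $n=2r+1$ then two vertices of $K$ have at most one common neighbour.

\subsection{Extremal tools}
The first part of the next result is a consequence of the removal lemma of Das and Tran~\cite{DT}, recorded in~\cite[Theorem~2.6]{BKL}. The second is the main lemma of Devlin and Kahn~\cite{DK}.

\begin{theorem}\label{t:removal}
There is an absolute constant $c>0$ such that every $\cF\subset\NR$ with $|\cF|=\NN$ and $a=\gamma(\cF)\ge1$ satisfies $e(\cF)\ge c\MM a(n-2r)/n$. If $s<7/6$, then also $e(\cF)\ge c\MM(a/r)\log(s\NN/a)$.\qed
\end{theorem}

For the last stage of the process we need a theorem of Han and Kohayakawa~\cite{HK} and a lemma of Balogh, Bollob\'as and Narayanan~\cite[Lemma~3.1]{BBN}. Put $\MM'=\binom{n-r-2}{r-2}$.

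\begin{theorem}\label{t:HK}
Let $r\ge3$. An intersecting subfamily of $\NR$ with more than $\NN-\MM-\MM'+2$ members is contained in a star, or in a Hilton--Milner family, or, when $r=3$, in $\{A:|A\cap T|\ge2\}$ for some $3$-set $T$.\qed
\end{theorem}

\begin{lemma}\label{l:BBN}
If at least $\ell$ members must be deleted from $\cA\subset\NR$ to make it intersecting, then $2\binom{2r}{r}e(\cA)\ge\ell^2$.\qed
\end{lemma}

We use some standard spectral facts; see~\cite{GM,Lov}. The eigenvalues of $K$ are $(-1)^i\binom{n-r-i}{r-i}$ for $0\le i\le r$, and the $i$th has modulus at most $s^{1-i}\MM$. The eigenspace for $i=0$ consists of the constants, and that for $i=1$ of the functions $A\mapsto\sum_{x\in A}u_x$ with $\sum_xu_x=0$. As the least eigenvalue is $-\MM$, every family satisfies
\begin{equation}\label{e:hoffman}
e(\cF)\ge\frac{\MM|\cF|}{2\NN}(|\cF|-\NN),\qquad\text{and hence}\qquad|\cF|\le\NN+\frac{2e(\cF)}{\MM}.
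\end{equation}
The biadjacency matrix of $H_x$ is the inclusion matrix of $(r-1)$-sets against $(n-r-1)$-sets in an $(n-1)$-set. Its squared singular values are $\binom{n-r-i}{r-i}\binom{n-r-1-i}{r-1-i}$ for $0\le i<r$, the first being simple. So its second singular value is at most $\MM/\sqrt s$, and for $\cA\subset\NR\setminus\cS_x$ and $\cB\subset\cS_x$ of sizes $a$ and $b$ we get
\begin{equation}\label{e:mixing}
e(\cA,\cB)\le\frac{\MM ab}{\NN}+\frac{\MM}{\sqrt s}\sqrt{ab\Bigl(1-\frac a{s\NN}\Bigr)\Bigl(1-\frac b\NN\Bigr)}.
\end{equation}

\subsection{Probabilistic tools}
Give the edges of $K$ independent exponential arrival times of mean $\MM$, and let $G_\lambda$ consist of the edges that have arrived by time $\lambda$. This realises the random subgraph process. Also, $G_\lambda$ is distributed as $K_p(n,r)$ with $(1-p)^{\MM}=e^{-\lambda}$, so that $p\MM\le\lambda$ and $\mu=s\NN e^{-\lambda}$. (The case $p=1$ of our theorems is trivial.) A family $\cF$ is independent in $G_\lambda$ with probability $e^{-\lambda e(\cF)/\MM}$. There are $2^{\VV}$ families, so with high probability
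\begin{equation}\label{e:crude}
e(\cF)\le\VV\MM/\lambda\quad\text{for every independent set $\cF$ of $G_\lambda$.}
\end{equation}

Once $\lambda$ is specified, call a graph $G$ \emph{intermediate} if $G_\lambda\subset G\subset G_{4\lambda}$. The probability that some intermediate graph contains $j$ given edges of $K$ and omits $t\MM$ given edges of $K$ is at most
\begin{equation}\label{e:window}
(4\lambda/\MM)^je^{-\lambda t}.
\end{equation}
We apply this to trees. There are at most $4^j$ rooted plane trees with $j$ edges. Hence, in a graph with degrees at most $\Delta$, at most $(4\Delta)^j$ trees with $j$ edges contain a given vertex, and at most $(4\Delta)^j/\Delta$ contain a given edge. To handle several trees at once, note that for finitely many objects $\sigma$ with weights $w_\sigma\ge0$ and sizes $a_\sigma$,
\begin{equation}\label{e:gf}
\sum_I\prod_{\sigma\in I}w_\sigma\le\exp\Bigl(-\theta u+\sum_\sigma w_\sigma e^{\theta a_\sigma}\Bigr).
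\end{equation}
Here $I$ runs over the sets of objects of total size at least $u$ if $\theta>0$, and at most $u$ if $\theta<0$.

Finally, we need three results from the literature. Hoeffding~\cite{Hoe} showed that the expectation of a convex function of a sample sum is no larger for sampling without replacement than with replacement. Finner~\cite{Fin} showed that $\E\prod_if_i\le\prod_i(\E f_i^2)^{1/2}$ for nonnegative functions $f_i$ of independent variables, if each variable affects at most two of the functions. Frieze~\cite{Fri} showed that the binomial random graph $G(m,d/m)$ has independence number $(2+o(1))m(\log d)/d$ with high probability if $d\to\infty$ and $d=o(m)$.

\section{The number of disjoint pairs}\label{s:disj}
Our first estimate is the source of the constant $2$ in Theorems~\ref{t:below} and~\ref{t:first}.

\begin{lemma}\label{l:supersat}
Suppose that $s\to\infty$, and fix $C,\eta>0$. Let $|\cF|=c\NN$ with $c\le C$, and let $\beta\NN=\max_x|\cF\cap\cS_x|$. Then there is a set $J\subset[n]$, of size bounded in terms of $C$ and $\eta$, such that
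\[2e(\cF)\ge(c^2-\beta j-\eta)\NN\MM,\]
where $j\NN$ is the number of members of $\cF$ meeting $J$.
\end{lemma}

\begin{proof}
We take expectations over a uniformly random $A\in\NR$. Let $f$ be the indicator function of $\cF$ and $\rho=r/n=o(1)$, so that $\E f=c\rho$. Put $u_x=|\cF\cap\cS_x|/\NN-c\rho$ and $w=\sum_xu_x^2$, and note that $\sum_xu_x=0$. For a vector $v$ of sum zero let $g_v(A)=\sum_{x\in A}v_x$. Then
\[\E[fg_v]=\rho\langle u,v\rangle\qquad\text{and}\qquad\E[g_ug_v]=\rho\,\frac{n-r}{n-1}\langle u,v\rangle.\]
So the projection of $f$ on the eigenspace of $-\MM$ is $\frac{n-1}{n-r}g_u$, whose mean square is $\frac{n-1}{n-r}\rho w$. In particular $w\le c$. All other eigenvalues are at least $-\MM/s^2$, so
\begin{equation}\label{e:level1}
\frac{2e(\cF)}{\NN\MM}\ge s\rho c^2-\frac{n-1}{n-r}w-\frac c{s^2}=c^2-w-o(1).
\end{equation}

Fix a small $\xi>0$ and let $J=\{x:|u_x|>\xi\}$, so that $|J|\le C/\xi^2$. Since $u_x\ge-c\rho$, we have $0<u_x\le|\cF\cap\cS_x|/\NN$ for $x\in J$. Two stars share only $o(\NN)$ sets, and therefore $\sum_{x\in J}u_x^2\le\beta j+o(1)$.

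Now let $w_0=\sum_{x\notin J}u_x^2$ and $g(A)=\sum_{x\notin J}u_x(1_{x\in A}-\rho)$, so that $\E[fg]=\rho w_0$. The variable $g$ is the sum of $r$ samples, taken without replacement from a population with mean zero, variance at most $w_0/n$ and entries of modulus at most $2\xi$. Hoeffding's comparison gives $\E g^4\le4\xi^2\rho w_0+3\rho^2w_0^2$. By H\"older's inequality,
\[(\rho w_0)^4\le(c\rho)^3(4\xi^2\rho w_0+3\rho^2w_0^2),\]
so $w_0^3\le4C^3\xi^2+o(1)$. For small $\xi$ this gives $w\le\beta j+\eta/2$, and~\eqref{e:level1} completes the proof.
\end{proof}

Next we consider families close to a star. To a pair $(\cA,\cB)$ with $\emptyset\ne\cA\subset\NR\setminus\cS_x$ and $\cB\subset\cS_x$ we always attach the parameters
\[a=|\cA|,\qquad b=|\cB|,\qquad t=e(\cA,\cS_x\setminus\cB)/\MM=a-e(\cA,\cB)/\MM.\]

\begin{lemma}\label{l:iso}
The following hold uniformly over such pairs.
\begin{enumerate}[\upshape(i)]
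\item Let $b=O(a)$. If $s\to\infty$ and $a=o(\NN)$, or if $s$ is bounded and $a=O(\MM)$, then $t=(1-o(1))a$.
\item If $s$ is bounded, there is a constant $C_0\ge1$ such that whenever $C_0\MM\le a\le\NN/4$ and $b\le a+\MM$, we have
\[\MM+(s-1)a+\frac an\log\frac{e\VV}a\le C_0t.\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $s\to\infty$, apply~\eqref{e:mixing}. Suppose that $s$ is bounded. Two sets $A,A'\notin\cS_x$ with $|A'\setminus A|=i$ have
\[\binom{n-r-1-i}{r-1}\le\MM\Bigl(\frac{n-2r}{n-r-1}\Bigr)^i\]
common neighbours in $H_x$. If $s\to1$, this is $o(\MM)$ for all $A'\ne A$. Otherwise it is $o(\MM)$ for $i\ge\log n$, and since $\MM$ is then exponential in $n$, only $o(\MM)$ sets $A'$ have $i<\log n$. In both cases the sum of these codegrees over $A,A'\in\cA$ is $o(a\MM^2)$. By Cauchy--Schwarz, $e(\cA,\cB)^2\le b\cdot o(a\MM^2)$, as required.

(ii) Add sets to $\cB$, or remove at most $\MM$ sets from it, to obtain $\cB'\subset\cS_x$ of size $a$. The parameter $t'$ of $(\cA,\cB')$ is at most $t+s\MM$. Writing $\beta=a/\NN\le1/4$ and using $(1-\beta/s)(1-\beta)\le(1-\beta/\sqrt s)^2$ in~\eqref{e:mixing}, we get
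\[t'\ge a(1-s^{-1/2})(1-\beta-\beta s^{-1/2})=\Omega((s-1)a).\]
The family $\cF=\cA\cup(\cS_x\setminus\cB')$ has size $\NN$ and $e(\cF)\le t'\MM+(s-1)a\MM=O(t'\MM)$. Moreover $\gamma(\cF)=a$, because $|\cS_x\setminus\cS_y|\ge\NN/2$ for $y\ne x$. It follows that
\[(s-1)a+\frac an\log\frac{e\VV}a=O(t').\]
Indeed, for $s<7/6$ we use Theorem~\ref{t:removal}, and for $s\ge7/6$ the second term is at most a constant times the first. The second term increases with $a$, and $\log(\VV/\MM)=\Omega(n)$, so $t'=\Omega(C_0\MM)$ with an implied constant independent of $C_0$. For large $C_0$ we obtain $t'\ge2s\MM$. Thus $t\ge t'/2\ge\MM$, and the claim follows.
\end{proof}

\section{Containers and local corrections}\label{s:cont}
Throughout this section $s\to1$ and $\lambda\to\infty$. We treat two settings together: either $H=K$ and $\cO=\emptyset$, or $H=H_x$ and $\cO=\cS_x$ for some $x$. In both, the degrees of $H$ lie between $\MM$ and $2\MM$. We write $e_H(\cF)$ for the number of edges of $H$ inside $\cF$.

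An edge of $H$ is \emph{uncut} by $\cF$ if both or neither of its ends lie in $\cF$. For an integer $m\ge n$, we call $\cF$ \emph{$m$-smooth} if it leaves at most $m\MM$ edges uncut and $w=|\cF\sd\cO|$ satisfies $w\ge1$ and $w\log(e\VV/w)\le nm$.

We first approximate smooth families in two stages. The scheme of a random sample followed by a greedy refinement comes from Sapozhenko~\cite{Sap}; sampling was used for the Kneser graph in~\cite{BKL}.

\begin{lemma}\label{l:cont}
There is an absolute constant $C$ such that for all $H$ and $m$ there are collections $\sC_1$ and $\sC_2$ of families, with $|\sC_1|\le e^{o(m)}$ and $|\sC_2|\le e^{Cm}$, for which the following holds. If $\cF$ is $m$-smooth, then there are $\cU'\in\sC_1$ and $\cU\in\sC_2$ such that $|\cF\sd\cU'|\le Cm$, $|\cF\sd\cU|\le Cm$, and $H[\cF\sd\cU]$ has maximum degree at most $\MM/10$.
\end{lemma}

\begin{proof}
For $A\ne B$, let $Q(A,B)$ be the probability that the simple random walk on $H$ moves from $A$ to $B$ in two steps. Put $Q(A,A)=0$, and extend $Q(A,\cdot)$ additively to families. The row sums of $Q$ are at least $1-1/\MM$. Its entries are at most $2/r^2$, since they are at most $1/\MM$ in general and at most $1/\MM^2$ when $n=2r+1$.

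Let $\cW=\cF\sd\cO$. A walk of length two with exactly one end in $\cW$ has exactly one end in $\cF$, so it uses an uncut edge. Each edge lies in at most $8\MM$ directed walks of length two, whence
\[\sum_{A\notin\cW}Q(A,\cW)+\sum_{A\in\cW}Q(A,\cW^c)\le8m.\]
Form $\cT$ by keeping each member of $\cW$ independently with probability $\rho=n^{-3/2}$, and let $\cW'=\{A:Q(A,\cT)\ge\rho/2\}$. If $A\notin\cW$, then $\P(A\in\cW')\le2Q(A,\cW)$ by Markov's inequality. If $A\in\cW$ and $Q(A,\cW^c)\le1/5$, then $Q(A,\cT)$ has mean at least $3\rho/4$, and Chernoff's bound gives $\P(A\notin\cW')\le e^{-\Omega(\rho r^2)}\le1/n$. Hence $\E|\cW\sd\cW'|\le40m+w/n\le41m$.

So some $\cT$ of size at most $3\rho w$ gives $|\cW\sd\cW'|\le123m$, and we take $\cU'=\cW'\sd\cO$. This family is determined by $\cT$. If $w_1\le\VV$ is the largest value of $w$ permitted by smoothness, then the logarithm of the number of choices for $\cT$ is at most
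\[3\rho w_1\log\frac{e\VV}{3\rho w_1}\le3\rho nm\bigl(1+\log(1/\rho)\bigr)=o(m).\]

Now start with $\cU=\cU'$. While some vertex has more than $\MM/10$ neighbours in $\cF\sd\cU$, change $\cU$ to agree with $\cF$ on the whole neighbourhood of that vertex. There are at most $1230m/\MM$ steps, and each can be made in at most $\VV2^{2\MM}\le2^{5\MM}$ ways. So there are $e^{O(m)}$ possible outcomes.
\end{proof}

Let $G$ be a subgraph of $K$, let $\cF$ be $m$-smooth and independent in $G\cap H$, and let $\cU$ be given by Lemma~\ref{l:cont}. In the following definitions adjacency refers to $G\cap H$. The \emph{pieces} are the vertex sets of the components of the graph induced by $\cF\sd\cU$. A piece is \emph{free} if no edge meeting it is uncut by $\cU$. It is \emph{poor} if more than half of its vertices have no neighbour outside it. To \emph{correct} a piece $\cP$ is to replace $\cF$ by $\cF\sd\cP$. Let $\cF^0$ be obtained by correcting all free pieces, and $\cF^1$ by correcting those free pieces that are not poor.

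Both $\cF^0$ and $\cF^1$ are independent in $G\cap H$. Indeed, the new family agrees with $\cU$ at both ends of any edge meeting a corrected piece, and such an edge has exactly one end in $\cU$. Furthermore,
\begin{equation}\label{e:gain}
|\cP\cap\cF|\le|\cP\setminus\cF|\quad\text{for every free piece $\cP$ that is not poor.}
\end{equation}
To see this, note that a vertex of $\cP\cap\cF$ lies outside $\cU$, so all its neighbours lie in $\cU\setminus\cF$, and therefore in $\cP$. In particular, $|\cF^1|\ge|\cF|$.

Put $\cZ=\NR$ if $H=K$, and $\cZ=\cU\sd\cS_x$ if $H=H_x$.

\begin{lemma}\label{l:correct}
For every $\eta>0$ there is a constant $C_\eta$ such that, with high probability, the following hold for all $H$, all $m\ge n$, all intermediate $G$ and all $\cF$ as above.
\begin{enumerate}[\upshape(i)]
\item $e_H(\cF^0)\le\eta m\MM$.
\item The poor pieces that lie in $\cZ$ and are not singletons cover at most $\eta m+|\cZ|e^{-4\lambda/3}$ vertices.
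\item If all free pieces lie in $\cZ$, then $e_H(\cF^1)\le(5\eta m+C_\eta|\cZ|e^{-\lambda})\MM$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $H$, $m$ and $\cU\in\sC_2$. It suffices to bound the probability of a failure with these data by $3e^{-(C+1)m}$, since $(n+1)\sum_{m\ge n}e^{-m}=o(1)$.

(i) Suppose that the piece $\cP$ is not free, and choose an edge of $G\cap H$ that meets $\cP$ and is uncut by $\cU$. There is a tree in $G\cap H$ containing this edge whose vertex set consists of $\cP$ and the ends of the edge. It has at most $|\cP|$ edges, and we may choose it so that they all meet $\cP$. Trees belonging to different pieces are then edge-disjoint.

We may assume that $\cU$ is within distance $Cm$ of some $m$-smooth family, so it leaves at most $(2C+1)m\MM$ edges uncut. The piece is recovered from the tree by deleting at most one end of the chosen edge. So there are $O(m(8\MM)^j)$ possible pairs of a piece and a tree with $j$ edges. Give each such pair size $j$ and weight $(4\lambda/\MM)^j$. By~\eqref{e:gf} with $e^\theta=1/(64\lambda)$, the sets of pairs of total size at most $Cm$ have total weight at most $(64\lambda)^{Cm}e^{O(m)}$.

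The set of pairs determines $\cF^0$, since $\cF^0\sd\cU$ is the union of the pieces that are not free. If (i) fails, then $G$ omits the more than $\eta m\MM$ edges of $H[\cF^0]$. By~\eqref{e:window}, this has probability at most $(64\lambda)^{Cm}e^{O(m)-\eta\lambda m}\le e^{-(C+1)m}$.

(ii) In each of the pieces concerned, of order $j\ge2$ say, choose a spanning tree and mark $\lfloor j/2\rfloor+1$ vertices having no neighbour outside the piece. At most $|\cZ|(8\MM)^{j-1}2^j$ marked trees of order $j$ lie in $H[\cZ]$. By the degree bound in Lemma~\ref{l:cont}, each marked vertex sends at least $0.9\MM$ edges of $H$ out of the union of the chosen trees, and $G$ omits all these edges. So we give a marked tree size $j$ and weight $(4\lambda/\MM)^{j-1}e^{-0.9\lambda(\lfloor j/2\rfloor+1)}$. For large $\lambda$,
\[\sum_{j\ge2}(64\lambda)^j\exp\bigl(0.1\lambda j-0.9\lambda(\lfloor j/2\rfloor+1)\bigr)\le e^{-4\lambda/3}.\]
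By~\eqref{e:window}, and~\eqref{e:gf} with $\theta=\lambda/10$, (ii) fails with probability at most $e^{-\eta\lambda m/10}$.

(iii) Let $\cI$ be the set of isolated vertices of $G_\lambda\cap H$. For any fixed family $\cT$ and any $\theta,u\ge0$, Finner's inequality gives
\begin{equation}\label{e:isolated}
\P(|\cI\cap\cT|\ge u)\le\exp\bigl(\tfrac12(e^{2\theta}-1)|\cT|e^{-\lambda}-\theta u\bigr).
\end{equation}
Take $\theta=1+(C+1)/\eta$. Then $|\cI\cap\cZ|\le\eta m+e^{2\theta}|\cZ|e^{-\lambda}$ except with probability $e^{-(C+1)m}$. Poor singletons lie in $\cI$, so together with (ii) this gives $|\cF^0\sd\cF^1|\le2\eta m+(e^{2\theta}+1)|\cZ|e^{-\lambda}$. Now use (i) and $e_H(\cF^1)\le e_H(\cF^0)+2\MM|\cF^0\sd\cF^1|$.
\end{proof}

We record what this gives for $H=K$. Let $\cF$ be independent in $G_\lambda$, with $|\cF|\ge\NN-\MM$ and $e(\cF)=t\MM$. The number of uncut edges is
\[2e(\cF)+s\MM(\VV/2-|\cF|)\le(2t+(s-1)\VV)\MM,\]
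and $w\log(e\VV/w)\le\VV\le n(s-1)\VV$. So $\cF$ is $m$-smooth for $m=\lceil2t+(s-1)\VV\rceil$. On the event of Lemma~\ref{l:correct}, the independent set $\cF^1$ therefore satisfies
\begin{equation}\label{e:step}
|\cF^1|\ge|\cF|,\qquad|\cF^1\sd\cF|\le Cm,\qquad e(\cF^1)/\MM\le5\eta m+C_\eta\VV e^{-\lambda}.
\end{equation}

\section{Large independent sets}\label{s:near}
We first show that large independent sets are close to stars, beginning with the case $r=o(n)$.

\begin{lemma}\label{l:smallr}
Fix $\eps,\xi>0$. Suppose that $s\to\infty$, that $c=c(n)\ge1/2$ is bounded, and that $c\lambda\ge(2+\eps)\log s$. Then with high probability every independent set $\cF$ of $G_\lambda$ of size $c\NN$ has $\gamma(\cF)<\xi\NN$.
\end{lemma}

\begin{proof}
Let $|\cF|=c\NN$ and $\gamma(\cF)\ge\xi\NN$. Apply Lemma~\ref{l:supersat} with $\eta$ small in terms of $\eps$ and $\xi$, and put $\sigma=c-\beta j/c$. As $\beta,j\le c$, we have $\sigma\ge c-j$ and $\sigma\ge c-\beta\ge\xi$. Therefore
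\[\lambda e(\cF)/\MM\ge(1+\eps/2)(\sigma-2\eta)\NN\log s\ge(c-j+\eps\xi/4)\NN\log s.\]
Choosing $J$, then the members meeting $J$, and then the others, we see that the number of families with a given value of $j$ is at most
\[n^{O(1)}2^{O(\NN)}\binom{\VV}{(c-j)\NN}\le s^{(c-j)\NN}e^{O(\NN)}.\]
A union bound over the $O(\NN)$ values of $j$ finishes the proof.
\end{proof}

For the rest of this section we fix $\eps>0$ and assume that
\begin{equation}\label{e:range}
\lambda\to\infty,\qquad\lambda\ge(2+\eps)\log s,\qquad e^{-\lambda}=o(s-1).
\end{equation}

\begin{lemma}\label{l:stab}
Let $0\le h\le\MM$ and $h=o(\NN)$. There is an $a^*=o(\NN)$ such that, with high probability, every independent set $\cF$ of $G_\lambda$ with $|\cF|\ge\NN-h$ has $\gamma(\cF)\le a^*$.
\end{lemma}

\begin{proof}
It suffices to prove $\gamma(\cF)=O(\xi\NN)$ for every fixed $\xi>0$. If $s\to\infty$, apply Lemma~\ref{l:smallr} twice. With $c=1+\xi$ it shows that $|\cF|<(1+\xi)\NN$, and with $c=1-h/\NN$ it shows that some star contains at least $(1-\xi)\NN-h$ members of $\cF$.

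Let $s$ be bounded. Any family $\cF'$ with $|\cF'|\ge\NN-\MM$ and $e(\cF')\le\xi(s-1)\VV\MM$ has $\gamma(\cF')=O(\xi\NN)$. Indeed, by~\eqref{e:hoffman} we can bring its size to $\NN$ by deleting $O(\xi\NN)$ sets or adding at most $\MM$. This creates at most $s\MM^2=o((s-1)\VV\MM)$ edges, and we apply the first part of Theorem~\ref{t:removal}. If $\lim s>1$, then~\eqref{e:crude} allows us to take $\cF'=\cF$.

If $s\to1$, we apply~\eqref{e:step} repeatedly. As long as $t>\xi(s-1)\VV$, we have $m\le(3+1/\xi)t$ and $\VV e^{-\lambda}=o(t)$. So for $\eta$ small in terms of $\xi$, each step at least halves $t$, and we arrive at a family $\cF'$ as above. Initially $t\le\VV/\lambda$ by~\eqref{e:crude}, so $|\cF\sd\cF'|\le2C(3+1/\xi)\VV/\lambda=o(\NN)$.
\end{proof}

We now study the families near a star. An \emph{$x$-cluster} of a graph $G\subset K$ is a pair $(\cA,\cB)$ such that $\emptyset\ne\cA\subset\NR\setminus\cS_x$, $\cB=\bigcup_{A\in\cA}\Gamma_x(A)$, and $\cA\cup\cB$ is connected in $G\cap H_x$. Any family outside $\cS_x$, together with its neighbours in $\cS_x$, splits into disjoint $x$-clusters. If $\cF$ is independent in $G$ and the clusters arising from $\cF\setminus\cS_x$ have parameters $a_i$ and $b_i$, then
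\begin{equation}\label{e:clusters}
|\cF|\le\NN+\sum_i(a_i-b_i).
\end{equation}
Fix an integer $L\ge1$ and a function $a^*=o(\NN)$. We call a pair \emph{tight} if
\[2\le a\le a^*\qquad\text{and}\qquad b<a+\min\{La,\MM\}.\]

\begin{lemma}\label{l:expand}
There is a constant $0<\kappa\le1/10$ such that, with high probability, every tight cluster of every intermediate graph has $t\ge2\kappa a$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:iso}, only the case $s\to1$ and $a\ge2C_0\MM$ needs proof. Put $C_1=10CC_0$, and assume the event of Lemma~\ref{l:correct} with $\eta=1/(100C_0)$. We claim that no intermediate graph $G$ has an $x$-cluster with
\begin{equation}\label{e:bad}
b\le a+\MM\qquad\text{and}\qquad C_0\MM+C_1t\le a\le\NN/4-C_1t.
\end{equation}
This suffices: a tight cluster has $t\le a=o(\NN)$, so the claim forces $C_1t>a-C_0\MM\ge a/2$.

Suppose otherwise. Fix $G$ and $x$, and choose an $x$-cluster satisfying~\eqref{e:bad} with $t$ minimal. Let $H=H_x$, $\cW=\cA\cup\cB$ and $\cF=\cW\sd\cS_x$. Then $\cF$ is independent in $G\cap H$, and the number of edges it leaves uncut is
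\[(2t+sb-a)\MM\le(2t+(s-1)a+2\MM)\MM.\]
Also $a\le|\cW|\le3a$. By Lemma~\ref{l:iso}(ii), $\cF$ is $m$-smooth for $m=\lceil4C_0t\rceil$, and $n\le m\le5C_0t$. In particular $t>0$ and $Cm\le C_1t/2<a$.

Take $\cU$ and $\cZ=\cU\sd\cS_x$ as in Section~\ref{s:cont}, so that $\cF\sd\cU=\cW\sd\cZ$. An edge of $H$ is uncut by $\cU$ precisely when it has exactly one end in $\cZ$. So a free piece $\cP$, together with all its neighbours in $G\cap H$, lies either inside $\cZ$ or outside $\cZ$. In the second case $\cP\subset\cW$, and $\cP$ has no neighbour in $\cW\setminus\cP$. Connectivity then gives $\cP=\cW$, contradicting $|\cP|\le Cm<a$. Hence every free piece lies in $\cZ\setminus\cW$, and its outside neighbours lie in $\cW$.

A piece that is not poor has an outside neighbour. Thus $\cF^1\sd\cS_x$, which is the union of $\cW$ and the corrected pieces, is connected. As $\cF^1$ is independent in $G\cap H$, this union is an $x$-cluster, with parameters $a_1,b_1,t_1$ say. We have $b_1-a_1\le b-a$ by~\eqref{e:gain}, and $a\le a_1\le a+C_1t/2$. Finally, $|\cZ|\le4a$, so $|\cZ|e^{-\lambda}=o((s-1)a)=o(t)$, and Lemma~\ref{l:correct}(iii) gives $t_1\le t/4+o(t)\le t/2$. The new cluster therefore satisfies~\eqref{e:bad}, contradicting the minimality of $t$.
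\end{proof}

The remaining clusters can be counted through their spanning trees. Yang~\cite{Yang} uses a count of this kind for small families near the threshold.

\begin{lemma}\label{l:tight}
Let $u=(\mu+2\log n)/(\kappa\lambda)$. With high probability, for every $x$, any disjoint tight $x$-clusters of $G_\lambda$ satisfy $\sum_ia_i\le u$. If $\lambda\ge(1/2+\eps)\log(n^2\VV)$, then with high probability no intermediate graph has a tight cluster.
\end{lemma}

\begin{proof}
Fix $x$, and consider the trees in $H_x$ whose vertex classes form a tight pair with $t\ge2\kappa a$. In accordance with~\eqref{e:window}, give such a tree size $a$ and weight $w=(4\lambda/\MM)^{a+b-1}e^{-\lambda t}$. Rooting outside $\cS_x$, we see that at most $s\NN4^{a+b-1}(s\MM)^{a-1}\MM^b$ trees have given $a$ and $b$. Since $b\le(L+1)a$, the trees of size $a$ have total weight at most $s^a\NN e^{-\lambda(t_a-o(a))}$, where $t_a$ is the least value of $t$ among them.

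By Lemma~\ref{l:iso}(i), $t_a=(1-o(1))a$ unless $s$ is bounded and $a>\MM$, in which case we use $t_a\ge2\kappa a$. As $s\le e^{\lambda/2}$, summing over $a\ge2$ gives
\[\sum we^{\theta a}\le s^2\NN e^{2\theta-(2-o(1))\lambda}\qquad\text{for }0\le\theta\le\kappa\lambda.\]
For $\theta=\kappa\lambda$ the right side is at most $\mu se^{-(0.8-o(1))\lambda}\le\mu$. Disjoint $x$-clusters involve disjoint sets of edges. So by~\eqref{e:gf}, the probability that there are disjoint tight $x$-clusters with $t_i\ge2\kappa a_i$ and total size at least $u$ is at most $e^{\mu-\kappa\lambda u}=n^{-2}$. Together with Lemma~\ref{l:expand}, this proves the first assertion. For the second, take $\theta=0$, sum over $x$, and note that $ns^2\NN\le n^2\VV$.
\end{proof}

\section{Proofs of the main results}\label{s:proof}
The case $r=2$ requires one more observation.

\begin{lemma}\label{l:two}
If $r=2$, $j\ge1$ is fixed and $\mu\ge n^{-1/(2j)}$, then $Y\ge j$ with high probability.
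\end{lemma}

\begin{proof}
By monotonicity we may assume that $\mu=n^{-1/(2j)}$, so that $p=o(1)$. Each of the $n$ events $\{|\cY_x|\ge j\}$ has probability $(1+o(1))\mu^j/j!=\Theta(n^{-1/2})$. For $x\ne y$, $A\notin\cS_x$ and $B\notin\cS_y$, at most one edge of $K$ joins both $A$ to $\cS_x$ and $B$ to $\cS_y$. So two of these events hold together with probability at most $(\mu^j/j!)^2(1-p)^{-j^2}$, and Chebyshev's inequality applies.
\end{proof}

\subsection{Above the threshold}
\begin{proof}[Proof of Theorem~\ref{t:above}]
We write $\delta_*$ and $\Gamma_x$ for the values in the graph under consideration. Call $\cF$ a \emph{counterexample} at a given time if $\delta_*\ge1$ and $\cF$ is a nontrivial independent set with $|\cF|>\NN+1-\delta_*$. We must show that with high probability there is never a counterexample. Put
\[\lambda_1=0.55\log(n^2\VV)\qquad\text{and}\qquad\lambda_2=\vartheta\MM,\]
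where $\vartheta$ is a small absolute constant if $s$ is bounded, and $\vartheta=1/\log n$ if $s\to\infty$. Since $\lambda_1\ge2.1\log n$, it satisfies~\eqref{e:range} with $\eps=1/20$.

At time $\lambda_1$ we have $\mu\ge\VV^{0.45}n^{-1.1}/2$. This tends to infinity if $r\ge3$, and it is $\Omega(n^{-0.2})$ if $r=2$. Using Lemma~\ref{l:two} in the latter case, we see that $\delta_*(G_{\lambda_1})=0$ with high probability. So only times after $\lambda_1$ matter.

We need two facts about neighbourhoods. The first is that with high probability, at all times in $[\lambda_1,\lambda_2]$,
\begin{equation}\label{e:early}
|\Gamma_x(A)\cup\Gamma_x(A')|\ge3\delta_*/2\quad\text{for all $x$ and all distinct $A,A'\notin\cS_x$.}
\end{equation}
Fix $x,A,A'$ and $\lambda\in[\lambda_1,\lambda_2]$. For $B\in\cS_x$, let $X_B$ count the edges from $B$ to $\{A,A'\}$ in $G_\lambda$, and let $Z_B$ be the indicator that $B$ is joined to both sets in $G_{2\lambda}$. Write $X$ and $Z$ for the sums over $B$. If~\eqref{e:early} fails for $x,A,A'$ at a time in $[\lambda,2\lambda]$, then at that time $4|\Gamma_x(A)\cap\Gamma_x(A')|>|\Gamma_x(A)|+|\Gamma_x(A')|$, and so $4Z>X$. With $z=1/100$, this has probability at most $\E[Zz^{X-4Z}]$.

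If $B$ is disjoint from exactly $i$ of $A$ and $A'$, then for small $\vartheta$,
\[\E z^{X_B-4Z_B}\le\bigl(z+(1-z)e^{-\lambda/\MM}\bigr)^i+1_{i=2}\,z^{-4}(2\lambda/\MM)^2\le e^{-0.98i\lambda/\MM}.\]
Also $\E[Z_Bz^{X_B-4Z_B}]\le1_{i=2}\,z^{-4}(2\lambda/\MM)^2$. Different sets $B$ behave independently, and their values of $i$ sum to $2\MM$. There are at most $ns^2\NN\MM^2\le e^{1.82\lambda}\MM^2$ choices of $(x,A,A',B)$ with $i=2$. So~\eqref{e:early} fails during $[\lambda,2\lambda]$ with probability $O(\lambda^2e^{1.82\lambda-1.96\lambda})$. Summing over $\lambda=\lambda_1,2\lambda_1,4\lambda_1,\dots$ up to $\lambda_2$ proves the first fact.

For the second, suppose that $r\ge3$ and $n\ge2r+2$. If $s$ is bounded then $\MM'=\Theta(\MM)=\Omega(n^2)$. If $s\to\infty$ then $\MM'\ge s^{r-2}$, and so
\begin{equation}\label{e:Mprime}
r4^r\log^3n=o(\MM').
\end{equation}
In both cases $\log\VV=o(\vartheta\MM')$. By Chernoff's bound, with high probability the following holds from time $\lambda_2$ onwards:
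\begin{equation}\label{e:late}
\text{if $x,y\notin A$ are distinct, then $A$ has at least $\vartheta\MM'/2$ neighbours in $\cS_x\cap\cS_y$.}
\end{equation}
Given distinct $A,A'\notin\cS_x$, we may choose $y\in A'\setminus A$ and deduce that
\begin{equation}\label{e:private}
|\Gamma_x(A)\setminus\Gamma_x(A')|\ge\vartheta\MM'/2.
\end{equation}

\medskip
\textbf{Case 1: $s$ is bounded, or the time is at most $\lambda_2$.}
There is a constant integer $L\ge2$ such that, with high probability, at all the times concerned with $\delta_*\ge2$,
\begin{equation}\label{e:pair}
|\Gamma_x(A)\cup\Gamma_x(A')|\ge(1+1/L)\delta_*\quad\text{for all $x$ and all distinct $A,A'\notin\cS_x$.}
\end{equation}
Indeed, if $n=2r+1$ then the left side is at least $2\delta_*-1$. Otherwise we use~\eqref{e:early} up to time $\lambda_2$, and~\eqref{e:private} together with $\delta_*\le\MM$ afterwards.

Let $h=\MM$ if $s$ is bounded, and $h=2\vartheta\MM$ otherwise. Then $h=o(\NN)$, and by considering a single set $A$ we see that with high probability $\delta_*\le h$ at all the times concerned. By Lemma~\ref{l:stab} at time $\lambda_1$, every counterexample has $1\le|\cF\setminus\cS_x|\le a^*$ for some $x$, where $a^*=o(\NN)$.

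By Lemma~\ref{l:tight}, there are no tight clusters during $[\lambda_1,4\lambda_1]$. Moreover, the probability that $\delta_*(G_{4\lambda_1})\le L$ is at most $n\VV e^{-(4-o(1))\lambda_1}=o(1)$. Splitting into clusters, we conclude that at time $4\lambda_1$ any $a\le a^*$ sets outside a star have at least $a+\min\{La,\MM\}$ neighbours in it. So there are no tight clusters at later times either.

It follows that each cluster arising from $\cF\setminus\cS_x$ has $b-a\ge\delta_*-1$. For $a=1$ this is the definition of $\delta_*$. For $2\le a\le\delta_*/L$ it follows from~\eqref{e:pair}. In the remaining case $b-a\ge\min\{La,\MM\}\ge\delta_*$. There is at least one cluster and $\delta_*\ge1$, so~\eqref{e:clusters} gives $|\cF|\le\NN+1-\delta_*$, a contradiction.

\medskip
From now on $s\to\infty$ and the time exceeds $\lambda_2$. A counterexample has at least two members outside each star $\cS_x$, and any two such members $A,A'$ satisfy
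\begin{equation}\label{e:counter}
|\Gamma_x(A)\setminus\Gamma_x(A')|<|\cF\setminus\cS_x|,
\end{equation}
because $|\cF\cap\cS_x|\le\NN-\delta_*-|\Gamma_x(A)\setminus\Gamma_x(A')|$.

Put $k=2\log n\log\VV$. Since $\sum_{f\ge1}\VV^fe^{-\vartheta kf}=o(1)$, with high probability every independent set $\cA$ of $G_{\lambda_2}$ has $e(\cA)\le k|\cA|$. Given a counterexample $\cF$, let $\cA$ be the vertex set of a maximal matching in $K[\cF]$, with $\nu$ edges say. Lemma~\ref{l:BBN} gives $\nu^2\le4^{r+1}k\nu$. Thus $\cF^*=\cF\setminus\cA$ is intersecting and
\begin{equation}\label{e:close}
|\cF\setminus\cF^*|=O(r4^r\log^2n).
\end{equation}

\medskip
\textbf{Case 2: $r\ge3$.}
By~\eqref{e:Mprime}, $|\cF\setminus\cF^*|=o(\vartheta\MM')$. As $|\cF|>\NN+1-\MM$, Theorem~\ref{t:HK} applies to $\cF^*$. If $\cF^*$ lies in a star or a Hilton--Milner family, then $\gamma(\cF)=o(\vartheta\MM')$, and~\eqref{e:counter} contradicts~\eqref{e:private}. Otherwise $r=3$ and $\cF^*\subset\cT=\{A:|A\cap T|\ge2\}$ for a $3$-set $T$. Since $|\cT|=3n-8=\NN+1-\MM$, the family $\cF$ contains all but $o(\vartheta\MM')$ members of $\cT$, as well as some $A\notin\cT$. Choose distinct $x,y\in T\setminus A$. Then $\cS_x\cap\cS_y\subset\cT$, so by~\eqref{e:late} the set $A$ has a neighbour in $\cF$, a contradiction.

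\medskip
\textbf{Case 3: $r=2$.}
Let $\lambda_3=0.9\MM\log n$, the time at which each edge is absent with probability $n^{-0.9}$. Given distinct $A,A'\notin\cS_x$, at least $n-5$ members of $\cS_x$ are disjoint from both. By Chernoff's bound, with high probability, for all $x,A,A'$, at least $n^{0.05}$ of them are joined to $A$ in $G_{\lambda_2}$ and not to $A'$ in $G_{\lambda_3}$. On the other hand, $\cF^*$ is a triangle or lies in a star, so $\gamma(\cF)=O(\log^2n)$ by~\eqref{e:close}. Hence~\eqref{e:counter} rules out counterexamples up to time $\lambda_3$.

After time $\lambda_3$, view a counterexample $\cF$ as a graph on $[n]$, with $f$ edges, $v$ non-isolated vertices, maximum degree $\Delta\le f-2$, and $q=e(\cF)$ pairs of disjoint edges. Since $\NN=\MM+2$, we have
\begin{equation}\label{e:f}
f\ge\MM-\delta_*+4.
\end{equation}
If $\delta_*=\MM$ then all of $K$ is present and $\cF$ is a triangle, so we must have $f\ge5$.

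With high probability no graph on at most $12$ vertices with at least $14$ pairs of disjoint edges is independent in $G_{\lambda_3}$, as $12<0.9\cdot14$. So $\cF$ has no six disjoint edges. Also $\Delta\le10$, since otherwise two edges missing a vertex of maximum degree are both disjoint from the same seven edges at that vertex. Thus $f\le100$, and it suffices to exclude each of finitely many isomorphism types.

We claim that $qf>v(f-3)$. If $\Delta\le2$, this follows from $q\ge f(f-3)/2$, $v\le2f$ and $f\ge5$. Let $\Delta\ge3$, and let $x$ have degree $\Delta$. An edge missing $x$ is disjoint from $\Delta-2$ edges at $x$, plus one for each of its ends not adjacent to $x$. Hence
\[q\ge(f-\Delta)(\Delta-2)+(v-\Delta-1)\ge\max\{f-3,\,v-2\}.\]
The first bound proves the claim if $f>v$, and the second if $f\le v$.

Choose $\zeta$ with $\max\{1,v/q\}<\zeta<f/(f-3)$, and consider the time $\zeta\MM\log n$. As $n^{v-\zeta q}=o(1)$, with high probability no copy of $\cF$ is independent at this time or later. Now split $[n]$ into nearly equal parts $P_1,P_2,P_3$. For a pair $A\subset P_1$ and $x\in P_2$, consider the event that $A$ is non-adjacent to at least $f-3$ of the sets $\{x,y\}$ with $y\in P_3$. These $\Omega(n^3)$ events are independent, and each has probability $\Omega(n^{(1-\zeta)(f-3)})$. Since $3+(1-\zeta)(f-3)>0$, with high probability one of them occurs. Then $\MM-\delta_*\ge f-3$ at this time and at all earlier times, which is incompatible with~\eqref{e:f}. This completes the proof.
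\end{proof}

\subsection{Below the threshold}
\begin{proof}[Proof of Theorem~\ref{t:below}]
Choose $\lambda$ with $e^{-\lambda}=(1-p)^{\MM}$. The hypothesis of the first assertion implies the first two conditions in~\eqref{e:range}, and that of the second assertion implies all three. We distinguish two cases according to the third condition.

\medskip
\textbf{Case 1: $e^{-\lambda}=o(s-1)$.}
By Lemma~\ref{l:stab}, with high probability a maximum independent set has at most $a^*$ members outside some star $\cS_x$. Take $L=1$. A cluster contributing positively to~\eqref{e:clusters} is either tight or a single member of $\cY_x$. So Lemma~\ref{l:tight} gives $\alpha(G_\lambda)\le\NN+Y+u$, and it gives $\alpha(G_\lambda)\le\NN+Y$ under the second hypothesis.

For the lower bound, note that there are at most $s^2\NN\MM$ edges of $K$ outside $\cS_x$. Each lies in $G_\lambda[\cY_x]$ with probability at most $(\lambda/\MM)e^{-2\lambda}$, independently for disjoint edges. Under the second hypothesis $ns^2\NN\lambda e^{-2\lambda}=o(1)$, so all the families $\cS_x\cup\cY_x$ are independent with high probability. This proves the exact formula. In general $s^2\NN\lambda e^{(\kappa-2)\lambda}\le\mu$, so~\eqref{e:gf} with $\theta=\kappa\lambda$ shows that with high probability no $G_\lambda[\cY_x]$ has a matching of size at least $u$. Hence $|\alpha(G_\lambda)-\NN-Y|\le2u$.

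It remains to compare $u=O((\mu+\log n)/\lambda)$ with $Y$. If $\mu\le\log n$ then $\lambda\ge(1-o(1))\log\VV$, so in all cases $u=o(\mu)+O(1)$. If $\mu\to\infty$, then $Y\ge\mu/2$ with high probability, and we are done. Suppose that $\mu$ is bounded. If $r\ge3$, or if $r=2$ and $\mu\le n^{-\Omega(1)}$, then the exact formula applies with a suitable $\eps$. This leaves $r=2$ and $\mu=n^{-o(1)}$, where $u=O(1)$ and $Y$ tends to infinity in probability by Lemma~\ref{l:two}.

\medskip
\textbf{Case 2: $e^{-\lambda}=\Omega(s-1)$.}
Now $s\to1$ and $\mu=(1/2+o(1))\VV e^{-\lambda}$, so $(s-1)\VV=O(\mu)$ and $\mu=o(\VV)$. In particular $\mu=\Omega(\VV/n)$, so with high probability $|\cY_x|=(1+o(1))\mu$ for all $x$. The expected number of edges in $G_\lambda[\cY_1]$ is $o(\mu)$, which gives the lower bound. We must show that $\alpha(G_\lambda)\le\NN+(1+o(1))\mu$.

Let $\cF$ be a maximum independent set with $t=e(\cF)/\MM$ as small as possible. By~\eqref{e:step} with $\eta=1/20$, we have $t\le t/2+O(\mu)$. So $\cF$ is $m$-smooth, with $H=K$, for a deterministic $m=\Theta(\mu)$. Take $\cU'\in\sC_1$ and $\cF^0$ as in Section~\ref{s:cont} for this $m$. Now fix an arbitrarily small $\eta>0$; the constants implied by $O(\cdot)$ below do not depend on it. Let $\cI$ be the set of isolated vertices of $G_\lambda$. By~\eqref{e:gain} and Lemma~\ref{l:correct}(i) and (ii),
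\begin{equation}\label{e:F0}
e(\cF^0)=O(\eta\mu\MM)\qquad\text{and}\qquad|\cF|\le|\cF^0\cup\cI|+O(\eta\mu).
\end{equation}

Let $\cT$ be the set of vertices having more than $\eta\MM$ neighbours in $\cU'$ in the graph $K$. Since $|\cU'|\ge\NN-O(\mu)$ and $e(\cU')=O(\mu\MM)$, we have
\[|\cT|\le\VV-|\cU'|+O(\mu/\eta)\le(1+\eta)s\NN.\]
For a fixed family $\cT$ of at most this size,~\eqref{e:isolated} with a small $\theta$ shows that $|\cI\cap\cT|\le(1+2\eta)\mu$ except with probability $e^{-c\mu}$, where $c=c(\eta)>0$. There are only $e^{o(\mu)}$ choices for $\cU'$, so with high probability this bound holds for our $\cT$. Similarly $|\cI|\le3\mu$.

Let $d_A$ be the number of members of $\cI$ disjoint from $A$. Any two vertices meet at least $2\MM$ edges of $K$, so
\[\E\sum_Ad_A^2\le\VV(2\MM e^{-\lambda}+4\MM^2e^{-2\lambda})=o(\mu\MM^2).\]
By Markov's inequality and Cauchy--Schwarz, with high probability every family of size $O(\mu)$ sends $o(\mu\MM)$ edges of $K$ to $\cI$.

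Finally, put $\cF'=\cF^0\cup(\cI\setminus\cT)$. An edge of $K[\cF']$ lies inside $\cF^0$, or joins $\cI\setminus\cT$ to $\cU'$, or joins $\cI$ to $\cF'\setminus\cU'$. The last family has size $O(\mu)$, so
\[e(\cF')\le e(\cF^0)+3\eta\mu\MM+o(\mu\MM)=O(\eta\mu\MM).\]
Thus $|\cF'|\le\NN+O(\eta\mu)$ by~\eqref{e:hoffman}, and~\eqref{e:F0} yields
\[|\cF|\le|\cF'|+|\cI\cap\cT|+O(\eta\mu)\le\NN+(1+O(\eta))\mu.\qedhere\]
\end{proof}

\subsection{The first-order asymptotics}
For the lower bound in Theorem~\ref{t:first} we use the interpolation method of Guerra and Toninelli~\cite{GT}, which was adapted to independent sets by Bayati, Gamarnik and Tetali~\cite{BGT}.

\begin{proof}[Proof of Theorem~\ref{t:first}]
Again let $e^{-\lambda}=(1-p)^{\MM}$, so that $\lambda\ge p\MM=d/s$. If $s$ is bounded, then $\lambda\to\infty$, the maximum in the statement is $\NN$, and the result follows from~\eqref{e:hoffman} and~\eqref{e:crude}. So let $s\to\infty$.

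Fix $\eps>0$, and let $f=c\NN$ be $1+\eps$ times the maximum in the statement. Then $c\lambda\ge2(1+\eps)\log d$. If $c\to\infty$, then by~\eqref{e:hoffman} the expected number of independent sets of size $f$ is at most
\[(e\VV/f)^fe^{-\lambda f(c-1)/2}\le d^fd^{-(1+\eps/2)f}=o(1).\]
If $c$ is bounded, then $d\ge s$, because $c\ge2s(\log d)/d$. Every family of size $f$ has $\gamma(\cF)\ge\eps\NN$, so by Lemma~\ref{l:smallr} with high probability none is independent. This proves the upper bound.

Stars are independent, so for the lower bound we may assume that $2\VV(\log d)/d>\NN$. Then $d=O(s\log s)$, whence $p=o(1)$, $s\lambda=(1+o(1))d=o(\VV)$ and $\lambda=o(s)$.

Given a symmetric matrix $Q$ indexed by $\NR$ with nonnegative entries, form a multigraph $G(Q)$ using independent Poisson numbers of edges: the mean is $Q_{AB}$ for edges between distinct $A$ and $B$, and $Q_{AA}/2$ for loops at $A$. A vertex with a loop lies in no independent set. Let $\chi$ be the indicator vector of the set of vertices lying in every maximum independent set. Adding an edge or loop $AB$ lowers the independence number by exactly $\chi_A\chi_B$. So along $Q_\tau=(1-\tau)Q_0+\tau Q_1$ we have
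\[\frac{\mathrm d}{\mathrm d\tau}\E\,\alpha(G(Q_\tau))=-\frac12\E\bigl[\chi^{\mathsf T}(Q_1-Q_0)\chi\bigr].\]

Let $Q_0$ be $\lambda/\MM$ times the adjacency matrix of $K$, so that the simple graph underlying $G(Q_0)$ is distributed as $G_\lambda$. The matrix $Q_0$ has eigenvalue $s\lambda$ on the constants, and its other eigenvalues are at most $\lambda/s$. Let $Q_1=(s\lambda/\VV)J+(\lambda/s)I$, where $J$ is the all-ones matrix and $I$ the identity. Then $Q_1-Q_0$ is positive semidefinite, so $\E\,\alpha(G_\lambda)\ge\E\,\alpha(G(Q_1))$.

Ignoring multiplicities, $G(Q_1)$ is a binomial random graph of expected degree $(1+o(1))d$ in which each vertex independently receives a loop with probability $o(1)$. By Frieze's theorem, $\E\,\alpha(G_\lambda)\ge(2-o(1))\VV(\log d)/d$. Finally, the Efron--Stein inequality for vertex exposure gives
\[\operatorname{Var}\alpha(G_\lambda)\le\E\sum_A\bigl(\alpha(G_\lambda)-\alpha(G_\lambda-A)\bigr)^2=\E\sum_A\chi_A\le\E\,\alpha(G_\lambda),\]
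and Chebyshev's inequality completes the proof.
\end{proof}

\section{Conclusion}\label{s:conc}
Our results do not cover bounded expected degree. The case $n=2r+1$ and $p=d/r$ with $d$ fixed seems especially interesting: does $\alpha(K_p(n,r))/\VV$ converge, and if so, to what?

There is also a structural question within the range of Theorem~\ref{t:below}. When $(1-p)^{\MM}$ is much smaller than $(n-2r)/n$, Lemma~\ref{l:stab} shows that every maximum independent set differs from a star in $o(\NN)$ members. In the opposite case we found the independence number without identifying the extremal families, and we do not know how small $p$ can be before they cease to resemble stars.

\end{document}
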